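\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\va}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}_1}
\newcommand{\bU}{\mathbf{U}^0}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{\textbf{A short proof of the structural stability of steady supersonic shear flows with inflow boundary conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
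Jiang and Zhou proved that a supersonic shear flow in a short channel with moving walls is the zero viscosity limit of strong solutions of the steady compressible Navier--Stokes equations. We give a simpler proof, with the same approximate solution, the same range of exponents and slightly better rates. The main step is the uniform $W^{2,p}\times W^{1,p}$ estimate. We deduce it from the regularity of the Lam\'e system by solving one Poisson equation on a torus.
\end{abstract}

\section{Introduction}

This paper concerns steady viscous gas flows close to a supersonic shear flow in the channel $\Omega=(0,L)\times(0,2)$, whose points are written $(x,y)$. The density $\rho^\va$ and the velocity $\bu^\va=(u^\va,v^\va)$ solve
\begin{equation}\label{NS}
\dv(\rho^\va\bu^\va)=0,\qquad
\rho^\va\bu^\va\cdot\nabla\bu^\va-\va\cL\bu^\va+\nabla P(\rho^\va)=0\qquad\text{in }\Omega .
\end{equation}
Here $\va$ is the inverse Reynolds number, $\cL=\Delta+\lambda\nabla\dv$ with $\lambda>0$, and $P(\rho)=a\rho^\gamma$ with $a>0$, $\gamma>1$. The gas enters at $x=0$, leaves at $x=L$, and sticks to two moving walls:
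\begin{equation}\label{BC}
\begin{gathered}
\rho^\va|_{x=0}=\rho_{in},\qquad \bu^\va|_{x=0}=\bu_{in},\qquad \bu^\va|_{x=L}=\bu_{out},\\
\bu^\va|_{y=0}=(V_0,0),\qquad \bu^\va|_{y=2}=(V_1,0).
\end{gathered}
\end{equation}
The velocity data are required to agree at the corners:
\begin{equation}\label{com}
\bu_{in}(0)=\bu_{out}(0)=(V_0,0),\qquad \bu_{in}(2)=\bu_{out}(2)=(V_1,0).
\end{equation}

For fixed viscosity, strong solutions of inflow problems were constructed by Kweon and Kellogg \cite{KK} and, in a square with slip conditions, by Piasecki \cite{P}. For the steady incompressible equations, the limit $\va\to0$ was studied by Guo and Nguyen \cite{GN} over a moving plate, and by Iyer and Zhou \cite{IZ} near shear flows that satisfy the wall conditions. Steady compressible boundary layers are treated in \cite{GW} at small Mach number and in \cite{LYZ} in the subsonic regime. The supersonic problem \eqref{NS}--\eqref{com} was solved by Jiang and Zhou \cite{JZ}, and our purpose is to simplify their proof.

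Let $\bU=(\mu(y),0)$ be a shear flow with constant density $\rho^*>0$. Following \cite{JZ}, we look for a solution of the form
\begin{equation}\label{exp}
\begin{cases}
u^\va=\mu+\va u_e^1+\va u_p^1+\va^{\frac32}u_e^2+\va^{\frac32}u_p^2+u=:u_s+u,\\
v^\va=\va v_e^1+\va^{\frac32}v_p^1+\va^{\frac32}v_e^2+\va^2v_p^2+v=:v_s+v,\\
\rho^\va=\rho^*+\va\rho_e^1+\va^{\frac32}\rho_e^2+\rho=:\rho_s+\rho .
\end{cases}
\end{equation}
The Euler correctors (index $e$) and the boundary layer correctors (index $p$) are those of \cite{JZ}, where the layer terms $\rho_p^i$ of the density are zero. We construct them in Section 2. We write $\bu_s=(u_s,v_s)$ and $\bu=(u,v)$.

The range of $p$ is limited by the corners. Let $\lambda_*\in(1,2)$ be the first singular exponent of the Dirichlet problem for $\cL$ in a right angle. It is the least positive real part of a root $\xi$ of $(\lambda+2)^2\sin^2(\pi\xi/2)=\lambda^2\xi^2$. Put
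\[
q=\frac2{2-\lambda_*},\qquad p^0=\min\Big(\frac83,\,q\Big)>2 .
\]
Like \cite{JZ}, we use the classical regularity theorem for the Lam\'e system in a polygon \cite[Chapter 3, Theorem 3.8.1]{KMR}, in the following form:
\begin{equation}\label{Lame}
\cL:\ W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)\to L^p(\Omega)\quad\text{is an isomorphism for }2<p<q .
\end{equation}

\begin{theorem}\label{main}
Let $\rho^*>0$ and let $\mu\in C^6([0,2])$ satisfy
\[
\mu(0)=V_0>0,\qquad\mu(2)=V_1>0,\qquad\mu^2>c^2:=P'(\rho^*).
\]
There is $L_0>0$ such that for $0<L\le L_0$ the triple $(u_s,v_s,\rho_s)$ in \eqref{exp} exists and has the following property. Given $2<p<p^0$, $0<\sigma\le\frac2p-\frac34$ and $C_0>0$, there are $C,\va_0>0$ such that, if $0<\va\le\va_0$ and the data satisfy \eqref{com} and
\begin{equation}\label{data}
|\bu_{in}-\bu_s(0,\cdot)|_{C^2}+|\bu_{out}-\bu_s(L,\cdot)|_{C^2}+|\rho_{in}-\rho_s(0,\cdot)|_{C^2}\le C_0\va^{\frac52-\frac2p+\sigma},
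\end{equation}
then \eqref{NS}--\eqref{BC} has a solution $(\bu^\va,\rho^\va)\in W^{2,p}(\Omega)\times W^{1,p}(\Omega)$ whose remainder obeys
\begin{align}
\|\bu\|_{L^2}+\va^{\frac12}\|\nabla\bu\|_{L^2}+\|\rho\|_{L^2}&\le C\va^{\frac52-\frac2p+\sigma},\label{m1}\\
\va\|\nabla^2\bu\|_{L^p}+\|\rho\|_{W^{1,p}}&\le C\va^{1+\sigma}.\label{m2}
\end{align}
It is the only solution satisfying \eqref{m1}--\eqref{m2}, even if $\sigma$ is replaced there by $\sigma/2$. Moreover,
\begin{equation}\label{m3}
\|\bu^\va-\bU\|_{L^\infty}+\|\rho^\va-\rho^*\|_{L^\infty}\le C\va,\qquad
\|\nabla\bu^\va-\nabla\bU\|_{L^\infty}\le C\va^{1-\frac2p+\sigma}.
\end{equation}
\end{theorem}

\begin{remark}
This contains Theorem 1.1 of \cite{JZ}, which has $\va^{1+\sigma/2}$ in \eqref{m2} and $\va^{\sigma/2}$ in the second estimate of \eqref{m3}.
\end{remark}

\begin{remark}
We use the smallness of $L$ only to construct the correctors. The linear theory of Section 3 holds for every $L>0$ and every $2<p<q$.
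\end{remark}

We now describe the proof and its sources. The general plan is that of \cite{JZ}. From there we take the expansion, the use of supersonicity in a weighted energy estimate, the straightening of streamlines, and an iteration that is bounded in a strong norm and contracts in a weak one. We also take the observation that the elliptic estimate should involve the density only through its $x$-derivative and its boundary values.

The main simplification is in this elliptic estimate. In \cite{JZ} it is proved with fractional trace bounds for the density on three sides of $\Omega$, the fundamental solution of $\cL$, the Green function of a quadrant, and a localization at each corner. We argue as follows. Suppose that the pressure remainder $\phi$ vanishes at $x=0$ and $x=L$. Reflect it oddly in $x$ and evenly in $y$, and solve $\Delta\psi=\phi$ on the resulting torus. Then
\[
(0,\psi_y)=0\quad\text{on all of }\partial\Omega,\qquad
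\cL(0,\psi_y)=(1+\lambda)\nabla\phi-\cL(\psi_x,0),
\]
and the last term is controlled by $\phi_x$ alone. Subtracting a multiple of $(0,\psi_y)$ from the velocity therefore removes the pressure gradient and keeps the no-slip condition. The values of $\phi$ on the walls play no role, and its values at $x=L$ are removed by a cut-off of width comparable to $\va$.

The other steps become shorter too. One multiplier $e^{-Kx}$, in the manner of Friedrichs \cite{F}, gives the whole energy estimate. The estimates are uniform when the transport field in the mass equation is multiplied by a constant $\kappa\ge1$, so the method of continuity solves the linear problem without any regularization. Taking the pressure as unknown, as in \cite{KK}, removes the density gradient from the nonlinear terms of the momentum equation.

Several tools are classical. The damped transport equation driven by the effective viscous flux goes back, for steady flows, at least to \cite{B,NP}, and it is combined with reflections in a square in \cite{P}. Subtracting the full gradient $\nabla\Delta^{-1}\phi$ from the velocity is also a known device; see \cite{H,JZ}. The point here is to subtract only its second component.

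Section 2 constructs the approximate solution, Section 3 treats the linearized system, and Section 4 proves Theorem \ref{main}. No result of \cite{JZ} is used.

\medskip
\noindent{\sc Notation:} The norms of $L^r(\Omega)$ and $W^{k,r}(\Omega)$ are $\|\cdot\|_r$ and $\|\cdot\|_{k,r}$, and that of $L^r(0,2)$ is $|\cdot|_r$. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $\va$, which is always taken small. Dividing the density by $\rho^*$, the velocity by $c$ and $\va$ by $\rho^*c$, we may and do assume that
\[
\rho^*=c=1,\qquad P(\rho)=\rho^\gamma/\gamma,\qquad \mu>1 .
\]
With $\be=(1,0)$, the linearized convection term is
\[
\cA\bw=\bU\cdot\nabla\bw+\bw\cdot\nabla\bU=\mu\bw_x+\mu'w_2\be,\qquad\bw=(w_1,w_2).
\]
Since $p>2$, the space $W^{1,p}(\Omega)$ is an algebra embedded in $C(\overline\Omega)$. For $D=(0,2)$, $n=1$, or $D=\Omega$, $n=2$, and for $0<\ell\le\min(L,1)$, we have
\begin{equation}\label{GN}
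\ell^{-\frac nr}\|w\|_{L^r(D)}\lesssim\ell^{1-\frac np}\|\nabla w\|_{L^p(D)}+\ell^{-\frac n2}\|w\|_{L^2(D)},\qquad r\in\{p,\infty\},
\end{equation}
uniformly in $\ell$. To see this, cut $D$ into cells with sides between $\ell/2$ and $\ell$ and apply the rescaled Sobolev inequality on each cell. Then add the $p$-th powers if $r=p$, or take the maximum if $r=\infty$.

\section{Asymptotic expansion around the shear flow}

The correctors solve, in turn, a hyperbolic system and a heat equation in which $x$ is the time variable. Fix $\chi_0\in C_c^\infty([0,\infty))$ and $\chi_1,\chi_2\in C_c^\infty([0,1))$, all equal to $1$ near $0$. We describe the boundary layers and the corner data for $0\le y\le1$, where we put $Y=y/\sqrt\va$. For $1\le y\le2$ the same definitions and estimates apply after the reflection $(y,v)\mapsto(2-y,-v)$.

\subsection{Euler correctors}

Both Euler correctors solve a problem of the form
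\begin{equation}\label{E}
\begin{cases}
\mu\rho_x+\dv\bu=0,\qquad\cA\bu+\nabla\rho=h(y)\be,\\
(\rho,u,v)|_{x=0}=(\rho^0,0,v^0),\qquad v|_{y=j}=d_j\quad(j=0,2).
\end{cases}
\end{equation}

\begin{lemma}\label{euler}
There is $L_0>0$, depending only on $\mu$, such that the following holds for $L\le L_0$ and $k\in\{2,4\}$. Let $h\in C^4([0,2])$, $\rho^0,v^0\in C^5([0,2])$ and $d_j\in C^{k+1}([0,L])$ satisfy
\begin{equation}\label{Ecom}
d_j(0)=v^0(j),\qquad\mu(j)d_j'(0)+\rho^0_y(j)=0\qquad(j=0,2).
\end{equation}
Then \eqref{E} has a unique solution in $W^{2,\infty}(\Omega)$, and $u(\cdot,j)\in C^{k+1}([0,L])$ for $j=0,2$.
\end{lemma}

\begin{proof}
We use the method of characteristics, as in \cite{LY}. Let $\beta=\sqrt{\mu^2-1}$. Eliminating $u_x$ turns the equations and the condition $u|_{x=0}=0$ into
\begin{gather}
\beta^2\rho_x+\mu v_y-\mu'v=-h,\qquad\mu v_x+\rho_y=0,\label{E2}\\
\mu u=\rho^0-\rho+\int_0^x(h-\mu'v)\,dx'.\label{E3}
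\end{gather}
We first construct $(\dot\rho,\dot v)=(\rho_x,v_x)$. This pair has to solve \eqref{E2} with right-hand side zero and with the data
\[
\dot\rho|_{x=0}=\beta^{-2}(\mu'v^0-\mu v^0_y-h),\qquad\dot v|_{x=0}=-\rho^0_y/\mu,\qquad\dot v|_{y=j}=d_j' .
\]
These data are $C^k$, and they agree at the corners by \eqref{Ecom}. Put $s=\int_0^y\beta\in[0,S]$ and $r_\pm=\mu\dot v\pm\beta\dot\rho$. The system becomes
\[
(\partial_x\pm\partial_s)r_\pm=\beta^{-1}(\beta'\dot\rho\pm2\mu'\dot v)=:(M(s)r)_\pm,\qquad M\in C^5 .
\]
Let $L<\min(1,S/2)$ and $f=Mr$. Integration along characteristics gives
\[
r_+(x,s)=r_+(0,s-x)+\int_0^xf_+(t,s-x+t)\,dt\qquad\text{for }s\ge x,
\]
while for $s\le x$ there is one reflection and
\begin{align*}
r_+(x,s)={}&2\mu(0)d_0'(x-s)-r_-(0,x-s)\\
&-\int_0^{x-s}f_-(t,x-s-t)\,dt+\int_{x-s}^xf_+(t,s-x+t)\,dt .
\end{align*}
The formulas for $r_-$ are symmetric. We write them all as $r=r^0+I(Mr)$, where $r^0$ contains the data and $I$ the integrals.

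The lines $s=x$ and $s=S-x$ cut $[0,L]\times[0,S]$ into three closed pieces. Let $\mathcal P$ be the space of continuous functions that are $C^k$ on each piece, and let $[f]_i$ be the largest of the three $C^i$ norms. Since the data agree at the corners, $r^0\in\mathcal P$. Split each integral where its path crosses one of the two lines. On each piece, $If$ is then a sum of integrals over segments that stay in a single piece and have endpoints affine in $(x,s)$. By the Leibniz rule, $I$ maps $\mathcal P$ to itself, and
\[
[If]_0\le CL[f]_0,\qquad[If]_i\le CL[f]_i+C[f]_{i-1}\quad(1\le i\le k),
\]
with $C$ independent of $L$. For small $L$, the map $r\mapsto I(Mr)$ is thus a contraction for the norm $\sum_{i\le k}L^i[r]_i$, and also for $[r]_0$. This gives a solution $r\in\mathcal P$, unique among continuous functions.

Hence $\dot\rho,\dot v$ are Lipschitz and have $C^k$ traces on the walls. The pair $(\rho,v)=(\rho^0,v^0)+\int_0^x(\dot\rho,\dot v)\,dx'$ solves \eqref{E2} with the required data. By \eqref{E2} its $y$-derivatives are Lipschitz too. The claims about $u$ follow from \eqref{E3}.
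\end{proof}

From now on $L\le L_0$. The first corrector $(\rho_e^1,\bu_e^1)$ is the solution with $h=\mu''$, zero data and $k=4$. The second corrector $(\rho_e^2,\bu_e^2)$ is the solution with $h=0$, $k=2$, the wall data $d_j$ specified in \eqref{d0} below, and
\[
v^0=d_0(0)\chi_1(y),\qquad\rho^0=-d_0'(0)\,\mu(y)\,y\,\chi_1(y)\qquad(0\le y\le1).
\]
In both cases \eqref{Ecom} holds.

\subsection{Weak boundary layer correctors}

Put $A=\mu(0)$.

\begin{lemma}\label{heat}
Let $m\ge1$ and $\omega\in C^{m+1}([0,L])$. The bounded solution in $(0,L)\times(0,\infty)$ of
\[
Aw_x=w_{YY},\qquad w(x,0)=\omega(x),\qquad w(0,Y)=\chi_0(Y)\sum_{k=0}^m\frac{A^k\omega^{(k)}(0)}{(2k)!}Y^{2k}
\]
satisfies $|\partial_x^k\partial_Y^lw|\le Ce^{-Y}$ for $2k+l\le2m+2$.
\end{lemma}

\begin{proof}
The even extension of $w(0,\cdot)$ lies in $C_c^\infty(\mathbb R)$. Let $w_0$ be the solution on the whole line with this initial value. All derivatives of $w_0$ are $O(e^{-|Y|})$, and $\partial_x^kw_0(0,0)=\omega^{(k)}(0)$ for $k\le m$. Hence $\omega_0=\omega-w_0(\cdot,0)$, extended by zero to $x<0$, belongs to $W^{m+1,\infty}(-\infty,L)$. The classical formula for the half-line reads
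\[
w=w_0+\frac2{\sqrt\pi}\int_0^\infty\omega_0\Big(x-\frac{AY^2}{4t^2}\Big)e^{-t^2}\,dt .
\]
The integrand vanishes for $t^2<AY^2/(4L)$, which gives the bound for $l=0$. The equation gives it for even $l$, and interpolation on $[Y,Y+1]$ gives it for odd $l$.
\end{proof}

Let $\hat u^1$ be this solution for $m=4$ and $\omega=-u_e^1(\cdot,0)\in C^5$, and set
\begin{equation}\label{d0}
\hat v^1=\int_Y^\infty\hat u^1_x\,dY'=-\hat u^1_Y/A,\qquad d_0=-\hat v^1(\cdot,0).
\end{equation}
By Lemma \ref{heat}, $\partial_x^3\hat v^1$ is Lipschitz. Thus $d_0\in C^3$, and the second Euler corrector is well defined. Let $\hat u^2$ be the solution for $m=2$ and $\omega=-u_e^2(\cdot,0)\in C^3$, and set
\[
\hat v^2=-\int_0^Y\hat u^2_x\,dY'=\big(\hat u^2_Y(x,0)-\hat u^2_Y(x,Y)\big)/A .
\]
The correctors in \eqref{exp} are the localized profiles
\[
u_p^i=\chi_2(y)\hat u^i-\sqrt\va\,\chi_2'(y)\int_0^x\hat v^i\,dx',\qquad v_p^i=\chi_2(y)\hat v^i\qquad(i=1,2).
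\]
Since $\hat u^i_x+\hat v^i_Y=0$, they satisfy $\partial_xu_p^i+\sqrt\va\,\partial_yv_p^i=0$.

\subsection{The approximate solution}

All terms of $(u_s,v_s,\rho_s)$ are now defined. Let $\bw_s=\bu_s-\bU$, and let $R_s=(R_0,\mathbf R)$ be the pair of left-hand sides of \eqref{NS} evaluated at $(\rho_s,\bu_s)$.

\begin{theorem}\label{approx}
The field $\bw_s$ vanishes on the walls, and
\begin{gather}
\|\rho_s-1\|_{2,\infty}\lesssim\va,\qquad\|\nabla^j\bw_s\|_\infty\lesssim\va^{1-\frac j2}\quad(j=0,1,2),\label{size}\\
\|R_s\|_2\lesssim\va^{\frac74},\qquad\|R_s\|_\infty+\|\nabla R_0\|_\infty\lesssim\va^{\frac32}.\label{res}
\end{gather}
\end{theorem}

\begin{proof}
At $y=0$ we have $u_e^i+u_p^i=0$ and $v_e^1=v_p^1+v_e^2=v_p^2=0$, so $\bw_s=0$ there.

Write $\rho_s=1+\rho_E$ and $\bw_s=\bu_E+\bu_P$, separating the Euler terms from the layer terms. Then $(\rho_E,\bu_E)$ is $O(\va)$ in $W^{2,\infty}$ and solves the equations in \eqref{E} with $h=\va\mu''$, while $\dv\bu_P=0$. For $y\le1$,
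\begin{equation}\label{uP}
\bu_P=\va\hat u^1(x,Y)\be+\va^{\frac32}\mathbf B(x,Y)+\va^2\mathbf D(x,y),\qquad
\mathbf B=\big(\hat u^2,\ \hat v^1-\sqrt\va\,\hat u^2_Y/A\big).
\end{equation}
By Lemma \ref{heat}, $\hat u^1$, $\mathbf B$ and their $(x,Y)$-derivatives up to order two are $O(e^{-Y})$. The field $\mathbf D$ is bounded in $W^{2,\infty}$: it consists of the terms coming from $\hat u^2_Y(\cdot,0)\in W^{2,\infty}(0,L)$ and of exponentially small cut-off errors. This proves \eqref{size}, and also $|\nabla\bw_s|\lesssim\va+\va^{1/2}e^{-Y}$.

Using the equations for $(\rho_E,\bu_E)$ and $\dv\bu_P=0$, we find
\begin{align*}
R_0&=\rho_E\dv\bu_E+\bw_s\cdot\nabla\rho_E,\\
\mathbf R&=(\cA-\va\Delta)\bu_P+\rho_s\bw_s\cdot\nabla\bw_s+\rho_E\cA\bw_s-\va\cL\bu_E+(\rho_s^{\gamma-1}-1)\nabla\rho_E .
\end{align*}
Hence $|R_0|\lesssim\va^2$ and $|\nabla R_0|\lesssim\va^{3/2}$. By \eqref{uP} and the equation for $\hat u^1$,
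\[
\mathbf R=\va\big(\mu(y)-\mu(0)\big)\hat u^1_x\be+O(\va^{\frac32}e^{-Y}+\va^2)=O\big(\va^{\frac32}(1+Y)e^{-Y}+\va^2\big).
\]
Since $dy=\sqrt\va\,dY$, this gives \eqref{res}.
\end{proof}

\section{The Linearized System}

In this section $L>0$ and $2<p<q$ are arbitrary. The unknown is a pair $z=(\phi,\bu)$ of a pressure and a velocity in
\[
\cX=\{(\phi,\bu)\in W^{1,p}(\Omega)\times W^{2,p}(\Omega):\ \phi|_{x=0}=0,\ \bu|_{\partial\Omega}=0\},
\]
and we write $\phi_L=\phi(L,\cdot)$. We study the system
\begin{equation}\label{lin}
\kappa\,\bb\cdot\nabla\phi+\dv\bu=g,\qquad\cA\bu-\va\cL\bu+\nabla\phi=\mathbf f ,
\end{equation}
with right-hand side $F=(g,\mathbf f)$. The constant $\kappa\ge1$ is a homotopy parameter; Section 4 needs only $\kappa=1$. The field $\bb=(b_1,b_2)\in C^1(\overline\Omega)$ satisfies
\begin{equation}\label{b}
b_2=0\ \text{ for }y=0,2,\qquad\|\bb-\bU\|_{C^1}\le\delta ,
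\end{equation}
where $0<\delta\le m_0:=\min\big(1,\frac12\min(\mu-1)\big)$. In particular $b_1\ge1+m_0$. The constants in the lemmas below, and the required smallness of $\va$, do not depend on $\kappa$, $\bb$ or $\delta$.

Put $\theta=\frac32-\frac2p$ and $\cY=W^{1,p}(\Omega)\times L^p(\Omega)$, and define
\begin{align*}
\|z\|_\cH&=\|z\|_2+\va^{\frac12}\|\nabla\bu\|_2,\\
\|z\|_\cX&=\|\phi\|_{1,p}+\va\|\nabla^2\bu\|_p+\va^{-\theta}\|z\|_\cH,\\
\|F\|_\cY&=\|F\|_p+\va\|\nabla g\|_p+\va^{-\theta}\|F\|_2 .
\end{align*}
Inequality \eqref{GN} with $w=\nabla\bu$ and $\ell=\va$, together with the inequalities of Poincar\'e and Sobolev, gives
\begin{equation}\label{emb}
\|z\|_\infty+\|z\|_{1,p}+\va\|\bu\|_{2,p}+\va^{\frac2p}\|\nabla\bu\|_\infty\lesssim\|z\|_\cX .
\end{equation}

\subsection{Estimates in Hilbert Space}

\begin{lemma}\label{energy}
There is $K>0$, depending only on $\mu$, such that for every $z\in\cX$, with $F$ defined by \eqref{lin},
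\begin{equation}\label{coer}
\|z\|_\cH^2+|\phi_L|_2^2\lesssim\int_\Omega e^{-Kx}z\cdot F .
\end{equation}
In particular $\|z\|_\cH+|\phi_L|_2\lesssim\|F\|_2$.
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{align*}
\int_\Omega e^{-Kx}z\cdot F={}&\frac\kappa2e^{-KL}\int_0^2b_1(L,y)\phi_L^2\,dy+\va\int_\Omega e^{-Kx}\big(|\nabla\bu|^2+\lambda(\dv\bu)^2\big)\\
&+\frac K2\int_\Omega e^{-Kx}\big(\kappa b_1\phi^2+2\phi u+\mu|\bu|^2\big)\\
&+\int_\Omega e^{-Kx}\Big(\mu'uv-\frac\kappa2\phi^2\dv\bb\Big)-\va K\int_\Omega e^{-Kx}(\bu\cdot\bu_x+\lambda u\dv\bu).
\end{align*}
Because the flow is supersonic,
\[
\kappa b_1\phi^2+2\phi u+\mu|\bu|^2\ge(\kappa b_1-1)\phi^2+(\mu-1)|\bu|^2\ge m_0(\kappa\phi^2+|\bu|^2).
\]
The last line of the identity is bounded in absolute value by
\[
\int_\Omega e^{-Kx}\Big(\frac\va2|\nabla\bu|^2+C(1+\va K^2)(\kappa\phi^2+|\bu|^2)\Big).
\]
Here the part without $\va$ has a constant depending only on $\mu$. Choose $K$ large to absorb that part, and then take $\va$ small.
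\end{proof}

\subsection{Estimates in $W^{2,p}(\Omega)$}

\begin{theorem}\label{apriori}
There is $\delta>0$ such that, under \eqref{b}, every solution $z\in\cX$ of \eqref{lin} with $F\in\cY$ satisfies
\[
\|z\|_\cX\le C\|F\|_\cY ,
\]
where $C$ does not depend on $\va$, $\kappa$ or $\bb$.
\end{theorem}

Put $\nu=(1+\lambda)\va$. The proof uses two lemmas. The first bounds the effective viscous flux $\phi-\nu\dv\bu$ without using $\phi_y$. The second will recover $\phi_y$ from the flux.

\begin{lemma}\label{flux}
Let $(\phi,\bu)\in\cX$ satisfy $\phi_L=0$ and $\va\cL\bu=\nabla\phi+\mathbf h$. Then
\[
\|\phi-\nu\dv\bu\|_{1,p}\lesssim\|\mathbf h\|_p+\|\phi_x\|_p .
\]
\end{lemma}

\begin{proof}
Extend $\phi$ to the torus $\mathbb T=(\mathbb R/2L\mathbb Z)\times(\mathbb R/4\mathbb Z)$, oddly in $x$ and evenly in $y$. The extension has mean zero, and it lies in $W^{1,p}(\mathbb T)$ because $\phi$ vanishes at $x=0,L$. Let $\psi\in W^{3,p}(\mathbb T)$ be the solution of $\Delta\psi=\phi$ with mean zero. The Calder\'on--Zygmund estimate for $\Delta\psi_x=\phi_x$ gives
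\[
\|\psi_x\|_{2,p}\lesssim\|\phi_x\|_p .
\]
By uniqueness, $\psi$ has the same parities as $\phi$. So $\psi_y$ is periodic and odd in each variable, and it vanishes on all four sides of $\Omega$. Therefore
\[
\bw:=\nu\bu-(0,\psi_y)=\nu\bu-\nabla\psi+(\psi_x,0)
\]
belongs to $W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)$. Since $\cL\nabla\psi=(1+\lambda)\nabla\phi$, we have
\[
\cL\bw=(1+\lambda)\mathbf h+\cL(\psi_x,0),\qquad\phi-\nu\dv\bu=\psi_{xx}-\dv\bw .
\]
The first identity and \eqref{Lame} give $\|\bw\|_{2,p}\lesssim\|\mathbf h\|_p+\|\phi_x\|_p$. The second identity then proves the lemma.
\end{proof}

\begin{lemma}\label{transport}
For $h\in W^{1,p}(\Omega)$, the problem $\bb\cdot\nabla\phi=h$, $\phi|_{x=0}=0$ has a unique solution $\phi\in W^{1,p}(\Omega)$. Its trace $\phi_L$ lies in $W^{1,p}(0,2)$, and uniformly in $\tau>0$,
\[
\|\phi_y\|_p+\tau^{\frac1p}|\phi_L'|_p\lesssim\|(\phi+\tau h)_y\|_p+\tau\|h\|_p .
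\]
\end{lemma}

\begin{proof}
Let $y(x,\eta)$ solve $y_x=(b_2/b_1)(x,y)$, $y(0,\eta)=\eta$. The walls are trajectories, so $(x,\eta)\mapsto(x,y(x,\eta))$ is a $C^1$ diffeomorphism of $\overline\Omega$, and $y_\eta$ lies between two positive constants. Composition with this map, denoted by a tilde, preserves $W^{1,p}$, and $\partial_\eta\tilde w=y_\eta\widetilde{w_y}$.

The problem becomes $\tilde\phi=\int_0^x\tilde h/\tilde b_1\,dx'$, which gives existence and uniqueness. It also shows that $\zeta=\tilde\phi_\eta$ satisfies $\zeta_x\in L^p$ and $\zeta|_{x=0}=0$, so that $\phi_L\in W^{1,p}(0,2)$. Differentiating $\tilde b_1\tilde\phi_x=\tilde h$ in $\eta$, we get
\[
\zeta+\tau\tilde b_1\zeta_x=J:=(\tilde\phi+\tau\tilde h)_\eta-\tau\tilde h\,\partial_\eta\tilde b_1/\tilde b_1 .
\]
Multiplication by $|\zeta|^{p-2}\zeta/\tilde b_1$ and integration yield
\[
\int_\Omega\frac{|\zeta|^p}{\tilde b_1}+\frac\tau p\,|\zeta(L,\cdot)|_p^p\le\|J\|_p\|\zeta\|_p^{p-1}.
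\]
Thus $\|\zeta\|_p+\tau^{1/p}|\zeta(L,\cdot)|_p\lesssim\|J\|_p$, and we return to the variables $(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
The function $h=\bb\cdot\nabla\phi=(g-\dv\bu)/\kappa$ lies in $W^{1,p}$. By Lemma \ref{transport}, the quantities
\[
N=\va\|\nabla^2\bu\|_p+\|\nabla\phi\|_p+\va^{\frac1p}|\phi_L'|_p,\qquad
\Lambda=\delta^{\frac1p}N+\delta^{-\theta}\|F\|_\cY
\]
are finite. We show that $N\lesssim\Lambda$ with a constant independent of $\delta$.

\emph{Step 1: lower order terms.} Put $\ell=\delta\va$ and lift the outflow trace by
\[
\phi_1(x,y)=\phi_L(y)\max\Big(0,\,1-\frac{L-x}\ell\Big).
\]
By \eqref{GN} and Lemma \ref{energy},
\begin{align*}
\|\nabla\phi_1\|_p&\le\ell^{\frac1p}|\phi_L'|_p+\ell^{\frac1p-1}|\phi_L|_p\lesssim\ell^{\frac1p}|\phi_L'|_p+\ell^{-\theta}|\phi_L|_2\lesssim\Lambda,\\
\|\bu\|_{1,p}&\lesssim\ell\|\nabla^2\bu\|_p+\ell^{\frac12-\theta}\|\nabla\bu\|_2\lesssim\Lambda .
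\end{align*}
Since $b_1\phi_x=h-b_2\phi_y$, $|b_2|\le\delta$ and $\kappa\ge1$, we also have
\[
\|\phi_x\|_p\lesssim\|g\|_p+\|\bu\|_{1,p}+\delta N\lesssim\Lambda .
\]

\emph{Step 2: the flux.} Apply Lemma \ref{flux} to $(\phi-\phi_1,\bu)$, with $\mathbf h=\nabla\phi_1+\cA\bu-\mathbf f$. By Step 1, the flux $G=\phi-\nu\dv\bu$ satisfies $\|\nabla G\|_p\lesssim\Lambda$.

\emph{Step 3: the highest derivatives.} Take $\tau=\kappa\nu\ge\va$ in Lemma \ref{transport}. Then $\tau h=\nu(g-\dv\bu)$ and $\phi+\tau h=G+\nu g$, so
\[
\|\phi_y\|_p+\va^{\frac1p}|\phi_L'|_p\lesssim\|\nabla G\|_p+\va\|g\|_{1,p}+\va\|\bu\|_{1,p}\lesssim\Lambda .
\]
By \eqref{Lame}, it follows that $\va\|\nabla^2\bu\|_p\lesssim\|\nabla\phi+\cA\bu-\mathbf f\|_p\lesssim\Lambda$.

Thus $N\le C\delta^{1/p}N+C\delta^{-\theta}\|F\|_\cY$. Fixing $\delta$ with $C\delta^{1/p}\le\frac12$, we obtain $N\lesssim\|F\|_\cY$. The remaining terms of $\|z\|_\cX$ are bounded by Lemma \ref{energy} and by $\|\phi\|_p\le L\|\phi_x\|_p$.
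\end{proof}

\subsection{Solutions to the Linear System}

From now on $\delta$ is the number given by Theorem \ref{apriori}. We denote by $T[\bb]z$ the pair of left-hand sides of \eqref{lin} with $\kappa=1$.

\begin{theorem}\label{linear}
If $\bb$ satisfies \eqref{b} and $F\in\cY$, then $T[\bb]z=F$ has a unique solution $z\in\cX$, and $\|z\|_\cX\lesssim\|F\|_\cY$.
\end{theorem}

\begin{proof}
Only existence remains to be proved. Fix $\va$ and $\bb$. The space $\cX_\bb=\{z\in\cX:\bb\cdot\nabla\phi\in W^{1,p}\}$ is complete for the norm $\|z\|_\cX+\|\bb\cdot\nabla\phi\|_{1,p}$. Consider the bounded operators
\[
T_t:\cX_\bb\to\cY,\qquad T_tz=\big(\bb\cdot\nabla\phi+t\dv\bu,\ \cA\bu-\va\cL\bu+\nabla\phi\big),\qquad0\le t\le1 .
\]
By \eqref{Lame}, the operator $\cA-\va\cL:W^{2,p}\cap W_0^{1,p}\to L^p$ is a compact perturbation of an isomorphism. It is injective by \eqref{coer} with $\phi=0$, and hence invertible. So $T_0$ is invertible: one finds $\phi$ from Lemma \ref{transport} and then solves for $\bu$. Consequently $T_{t_0}$ is invertible for some $t_0\in(0,1)$.

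For $t_0\le t\le1$, the equation $T_tz=(g,\mathbf f)$ is \eqref{lin} with $\kappa=1/t$ and right-hand side $(g/t,\mathbf f)$. Theorem \ref{apriori} and the identity $\bb\cdot\nabla\phi=g-t\dv\bu$ give $\|z\|_{\cX_\bb}\le C(\va,t_0)\|T_tz\|_\cY$. By the method of continuity \cite[Theorem 5.2]{GT}, $T_1=T[\bb]$ is onto.
\end{proof}

\section{Solutions to the Nonlinear System}

We return to the hypotheses of Theorem \ref{main}. Note that $\frac52-\frac2p=1+\theta$. Since $\sigma\le\frac2p-\frac34$, estimate \eqref{res} gives
\begin{equation}\label{resY}
\|R_s\|_\cY\lesssim\va^{1+\sigma}.
\end{equation}

We first absorb the boundary data into the approximate solution. Add $\rho_{in}-\rho_s(0,\cdot)$ to $\rho_s$, and add
\[
\Big(1-\frac xL\Big)\big(\bu_{in}-\bu_s(0,\cdot)\big)+\frac xL\big(\bu_{out}-\bu_s(L,\cdot)\big)
\]
to $\bu_s$. This field vanishes on the walls by \eqref{com}. By \eqref{data}, both additions are $O(\va^{1+\theta+\sigma})$ in $W^{2,\infty}$. They therefore preserve \eqref{size}, and they obey the bounds \eqref{m1}--\eqref{m2} themselves. As $(\rho_s,\bu_s)$ is bounded in $W^{2,\infty}$, they change $R_s$ by $O(\va^{1+\theta+\sigma})$ in $W^{1,\infty}\times L^\infty$, which preserves \eqref{resY}. So we may assume that $(\rho_s,\bu_s)$ satisfies \eqref{BC}, \eqref{size} and \eqref{resY}.

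Next we pass to the unknown $Z=(\Phi,\bw)$, where $\Phi=P(\rho^\va)-P(1)$ and $\bw=\bu^\va-\bU$. Then $\rho^\va=\varrho(\Phi):=(1+\gamma\Phi)^{1/\gamma}$. After the mass equation is multiplied by $(\rho^\va)^{\gamma-1}$, system \eqref{NS} reads
\begin{equation}\label{NSP}
\big((\bU+\bw)\cdot\nabla\Phi+\dv\bw,\ \ \cA\bw-\va\cL\bw+\nabla\Phi-\va\mu''\be\big)+Q(Z)=0,
\end{equation}
where
\[
Q(Z)=\big(\gamma\Phi\dv\bw,\ \ (\varrho(\Phi)-1)\cA\bw+\varrho(\Phi)\,\bw\cdot\nabla\bw\big).
\]
Let $Z_s=(\Phi_s,\bw_s)$ correspond to $(\rho_s,\bu_s)$, so that $\|\Phi_s\|_{2,\infty}\lesssim\va$. At $Z_s$ the left-hand side of \eqref{NSP} equals $R=(\rho_s^{\gamma-1}R_0,\mathbf R)$, which also satisfies \eqref{resY}. Writing $Z=Z_s+z$ with $z=(\phi,\bu)\in\cX$, we have to solve
\begin{equation}\label{fix}
T[\bu_s+\bu]z=F(z):=-R-(\bu\cdot\nabla\Phi_s,\,0)-Q(Z_s+z)+Q(Z_s).
\end{equation}

We work in the ball $\cB=\{z\in\cX:\|z\|_\cX\le\va\}$. For $z\in\cB$ and $Z=Z_s+z$, the bounds \eqref{size}, \eqref{emb} and $1-\frac2p<\frac12$ give
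\begin{equation}\label{ball}
\|Z\|_\infty+\|\Phi\|_{1,p}\lesssim\va,\qquad\|\nabla\bw\|_\infty\lesssim\va^{1-\frac2p}.
\end{equation}
In particular the density is close to $1$, and $\bb=\bu_s+\bu$ satisfies \eqref{b}.

\begin{lemma}\label{contr}
The map $\cS z=T[\bu_s+\bu]^{-1}F(z)$ is well defined on $\cB$, and for $z,z'\in\cB$,
\begin{equation}\label{S}
\|\cS z\|_\cX\lesssim\va^{1+\sigma}+\va^{1-\frac2p}\|z\|_\cX,\qquad
\|\cS z-\cS z'\|_\cH\lesssim\va^{1-\frac2p}\|z-z'\|_\cH .
\end{equation}
\end{lemma}

\begin{proof}
Write $z'=(\phi',\bu')$. By \eqref{ball} and the form of $Q$, we have the pointwise bound
\begin{equation}\label{pt}
|F(z)-F(z')|\lesssim\va|\nabla(\bu-\bu')|+\va^{1-\frac2p}|z-z'| .
\end{equation}
The first component of $F(0)-F(z)$ is $\bu\cdot\nabla\Phi_s+\gamma\Phi\dv\bu+\gamma\phi\dv\bw_s$. By \eqref{size} and \eqref{ball}, its norm in the algebra $W^{1,p}$ is $\lesssim\va\|\bu\|_{2,p}+\|\phi\|_{1,p}\lesssim\|z\|_\cX$. We combine this with the $L^p$ and $L^2$ norms of \eqref{pt} for $z'=0$, and with $F(0)=-R$, to get
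\[
\|F(z)\|_\cY\lesssim\va^{1+\sigma}+\va^{1-\frac2p}\|z\|_\cX .
\]
Theorem \ref{linear} now defines $\cS z$ and gives the first estimate.

Let $\varphi$ be the pressure component of $\cS z'$. The first estimate gives $\|\nabla\varphi\|_p\lesssim\va$, and
\[
T[\bu_s+\bu](\cS z-\cS z')=F(z)-F(z')-\big((\bu-\bu')\cdot\nabla\varphi,\,0\big).
\]
Since $H^1_0\subset L^{2p/(p-2)}$,
\[
\|(\bu-\bu')\cdot\nabla\varphi\|_2\lesssim\va\|\nabla(\bu-\bu')\|_2\le\va^{\frac12}\|z-z'\|_\cH .
\]
The second estimate follows from this bound, \eqref{pt} and Lemma \ref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The ball $\cB$ is weakly compact in the reflexive space $\cX$, so it is complete for the distance $\|z-z'\|_\cH$. By \eqref{S}, for small $\va$ the map $\cS$ sends $\cB$ into itself and is a contraction for this distance. Its fixed points are exactly the solutions of \eqref{fix} in $\cB$. Hence there is exactly one such solution, and the first estimate in \eqref{S} gives
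\begin{equation}\label{final}
\|z\|_\cX\lesssim\va^{1+\sigma}.
\end{equation}
The pair $\bu^\va=\bu_s+\bu$, $\rho^\va=\varrho(\Phi_s+\phi)$ solves \eqref{NS}--\eqref{BC}.

The remainders of the pressure and of the density are related by
\[
\rho=\phi\int_0^1\varrho'(\Phi_s+t\phi)\,dt,\qquad\phi=\rho\int_0^1P'(\rho_s+t\rho)\,dt .
\]
If $\phi$ or $\rho$ is $O(\va)$ in $W^{1,p}$, then so is the other, and both integrals are bounded in $W^{1,p}$. In that case $\rho$ and $\phi$ have comparable norms in $L^2$ and in $W^{1,p}$. Thus \eqref{final} gives \eqref{m1} and \eqref{m2}. The estimates \eqref{m3} follow from \eqref{size}, \eqref{emb} and \eqref{final}, because $1-\frac2p+\sigma\le\frac14$.

Finally, consider any solution satisfying \eqref{m1}--\eqref{m2} with $\sigma/2$ in place of $\sigma$. By the same comparison, it yields a solution of \eqref{fix} with $\|z\|_\cX\lesssim\va^{1+\sigma/2}$. For small $\va$ this solution lies in $\cB$, so it is the fixed point found above.
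\end{proof}

\end{document}
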